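# Exact Brillouin linewidth of a topologically disordered system

Claude

*Autonomous unpublished manuscript*

**Abstract.** The standard off-lattice model of glass vibrations consists of particles oscillating around random centers. Its Brillouin linewidth was first predicted to scale as $p^2$, and later as $p^{d+1}$. We determine the line rigorously for springs $e^{-r^d}$ in $d=2,3$, a family that contains the Gaussian model in the plane. When the reduced density $\beta$ is below one, the peak becomes a Lorentzian of width $\frac\pi2\omega^2g(\omega)\propto p^{1+2\beta}$, with an explicit prefactor. Neither law is therefore universal. For Gaussian springs in three dimensions we prove that the width is at most $p^{3-\epsilon}$ at every density.

---

Sound in a glass is attenuated even in the absence of anharmonicity. Scattering experiments and simulations [1,2] support the following picture: a) At small momentum $p$ the dynamic structure factor (DSF) has a narrow Brillouin peak. b) Its width $\Gamma$ follows power laws, reported as $p^2$ at higher frequencies and as Rayleigh's $p^{d+1}$ at lower ones. c) The density of states (DOS) $g(\omega)$ exceeds the Debye value, partly because of quasi-localized modes.

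The simplest theory without a reference lattice is the Euclidean random matrix model [3]. Grigera, Martín-Mayor, Parisi and Verrocchio [4] resummed part of its expansion in the inverse density. Their self-consistent equation gives a Debye spectrum and $\Gamma\propto p^2$ for generic springs. Ganter and Schirmacher [5] showed that the $p^2$ term cancels at second order, and Ref. [6] argued that it cancels at every order. Rayleigh's law has since been recovered by improved closures [7] and observed numerically [8], and it is regarded as the established behavior of the model [2]. The analytic evidence, however, consists of formal series and closures.

In this Letter we obtain the line shape at fixed density, with a proof. For a family of springs the damping is dominated by particles isolated in large voids, an effect that is invisible at every order of the expansion.

Resonant damping by soft modes, and relations between $\Gamma$ and the excess DOS, are familiar from phenomenological theories [9]. Isolated particles are known to shape the spectrum at low density [10] and to slow down diffusion when the springs decay like $e^{-r^d}$ or faster [11]. That single particles dominate among isolated clusters was proved for continuum percolation in [12]. Our static estimates adapt the sensitivity and hole-filling methods of stochastic homogenization [13]. The descent toward the real axis follows the strategy of local laws for random operators [14]. What is new is the line shape itself, for unbounded contrast and with resonators generated by the geometry.

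We take Poisson centers of density $\rho$ in $d=2$ or $3$, with unit masses, and label each particle by its center. The Hessian is

$$(Mw)_x=\sum_y f(x-y)(w_x-w_y),\qquad f(x)=e^{-|x|^\alpha},\quad 1\le\alpha\le d.\tag{1}$$

Gaussian springs correspond to $\alpha=2$. On a torus of side $N$ we write $\overline{w_x}=(\rho N^d)^{-1}\mathbb E\sum_xw_x$. With $e_p(x)=e^{ip\cdot x}$ and $R=(M-z)^{-1}$, the resolvent of [4] is

$$G(p,z)=-\overline{e^{-ip\cdot x}(Re_p)_x}=\int\frac{\mu_p(dt)}{z-t}.\tag{2}$$

Here $\mu_p$ is a probability measure, and the DSF is $S(p,\omega)d\omega=k_BTp^2\omega^{-2}\mu_p(d\omega^2)$.

The Laplace transform of $\mu_p$ is $\mathbb E\,e^{ip\cdot X_s}$, where $X_s$ is the walk with jump rates $f$ started from a particle added at the origin. This defines the limit $N\to\infty$, which we take first. By Theorem 1.2 of [15], for all $\rho,\alpha>0$ and $d\ge2$ the rescaled walk converges to a nondegenerate Brownian motion. We write its variance per coordinate as $2c_s^2s$, which defines the sound velocity $c_s$.

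Let $V_d$ be the volume of the unit ball, $\gamma_E$ Euler's constant, and $h_\beta=e^{-\gamma_E\beta}/\int_0^\infty t^{\beta-1}e^{-t}dt$. We prove three statements.

**(I)** *Let $\alpha=d$ and $\beta=\rho V_d<1$. There is $\lambda_p\sim c_s^2p^2$ such that, for $t$ distributed as $\mu_p$, the variable $(t-\lambda_p)/\lambda_p^{1+\beta}$ converges in law as $p\to0$ to a centered Lorentzian of half-width $\pi h_\beta$.*

**(II)** *In the same case, the fraction of eigenvalues in $[\lambda,\lambda+\lambda^{1+\beta}]$ is asymptotic to $h_\beta\lambda^{2\beta}$ as $\lambda\to0$.*

**(III)** *If $\alpha<d$, or if $\rho V_d\ge1$, there is $\lambda_p\sim c_s^2p^2$ such that $\mu_p(|t-\lambda_p|\le p^{4-\epsilon})\to1$ for every $\epsilon>0$.*

In terms of frequency, (I) and (II) give the DOS and the full width at half maximum:

$$g(\omega)\sim2h_\beta\,\omega^{2\beta-1},\qquad \Gamma(p)\sim\frac\pi2\omega^2g(\omega)\sim\pi h_\beta\,(c_sp)^{1+2\beta},\quad \omega=c_sp.\tag{3}$$

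Statement (III) says that $\Gamma\le p^{3-\epsilon}$.

The proof has five steps. We isolate a well-connected backbone, Eqs. (6)–(8), and prove a static gradient bound on it, Eq. (13). We then compute the statistics of local resonances, Eqs. (15)–(18). Next we show that the driven wave is self-averaging on the backbone, Eq. (22). The linewidth then follows from the Ward identity (23).

We first fix conventions. The spectral scale is $\lambda\to0$, and $L=\lambda^{-1/2}$. In case (III), $\beta$ denotes an arbitrary number in $(0,1)$. *Negligible* means $O(L^{-n})$ for every $n$. We write $X\prec Y$ if, for every $\epsilon>0$, $|X|\le L^\epsilon Y$ outside an event of negligible probability, uniformly in all parameters. Our variables are polynomially bounded, so $\prec$ passes to expectations and to maxima over polynomially many indices.

We take $N\asymp L^{10}$ and cut $f$ off at distance $\ell_0=\log^2L$. For $\operatorname{Im}z\ge L^{-4}$ this changes $G$ and $\overline{R_{xx}}$ negligibly. To see this, on any larger torus delete the longer bonds, and those touching a unit cube with more than $\log^2L$ particles. The remaining matrix has norm $L^{o(1)}$. By its Chebyshev expansion, its resolvent decays exponentially beyond distance $L^5$, so its averages are insensitive to $N$. The deleted terms have negligible moments and enter through one resolvent identity.

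Two concentration bounds will be used. Let $\zeta_i\in[0,\zeta_{\max}]$ be indexed by a lattice, with range of dependence $n$, and let $w_i\ge0$ be deterministic. Chernoff's bound on $Cn^d$ independent subfamilies gives, outside a negligible event,

$$\sum w_i\zeta_i\le2\sum w_i\mathbb E\zeta_i+Cn^d\zeta_{\max}\max_iw_i\,\log^2L.\tag{4}$$

Next let $X$ depend on independent variables $\xi_Q$, and let $X^Q$ be its value when $\xi_Q$ is replaced by a copy $\xi'_Q$. Suppose that $|X-X^Q|^2\le Y_Q+\tilde Y_Q$, where $Y_Q\ge0$ and $\tilde Y_Q$ is $Y_Q$ with $\xi_Q,\xi'_Q$ exchanged. Then

$$\|X-\mathbb EX\|_q\le C_q\Big\|\sum Y_Q\Big\|_{q/2}^{1/2},\qquad q\ge2.\tag{5}$$

Indeed, the martingale increments $\Delta_Q$ of $X$ satisfy $\mathbb E_-|\Delta_Q|^2\le2\mathbb E_-Y_Q$ and $\mathbb E|\Delta_Q|^q\le C_q\mathbb EY_Q^{q/2}$, where $\mathbb E_-$ conditions on the earlier variables. Now use Burkholder's inequalities [16]: $\mathbb E|\sum\Delta_Q|^q\le C_q\mathbb E(\sum\mathbb E_-|\Delta_Q|^2)^{q/2}+C_q\sum\mathbb E|\Delta_Q|^q$ and $\|\sum\mathbb E_-Y_Q\|_{q/2}\le C_q\|\sum Y_Q\|_{q/2}$.

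The first step is geometric. We use three nested cubic grids: *sites* of large fixed side, *cells* of volume $\asymp\sqrt{\log L}$, and *blocks* $Q$ of side $\ell\asymp\log^{10}L$. A block is identified with its center, and "near" means within distance $C\ell$. Outside a negligible event, the following hold:

(i) Each cube of side $100\ell$ has at most $\log L$ empty cells, and each site has at most $\log^2L$ particles.

(ii) Each block has at most $C\ell^d$ particles, and $\sum_{x\in Q}\sum_yf(x-y)|x-y|^2\le C\ell^d$.

(iii) Each cluster $\mathcal K$ of touching empty sites has $|\mathcal K|\le\log^2L$, and the clusters meeting a block satisfy $\sum|\mathcal K|^3\le C\ell^d$.

These follow from union bounds, Peierls' exponential tail for $|\mathcal K|$, and Eq. (4). We set all solutions to zero when (i)–(iii) fail.

A particle belongs to the *backbone* $\mathcal B$ if a face-connected path of occupied cells leads from it to distance $\ell/10$. Consider a cube of side $30\ell$ and its coordinate slices, one cell thick. By (i), at most $\log L$ slices in each direction contain an empty cell. The other slices form a connected set, which every such path must meet. Hence every particle is within $\ell_0$ of $\mathcal B$, and nearby backbone particles are joined locally by bonds of strength $L^{-o(1)}$.

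The backbone particle closest to the center of $Q$ is its *hub*, and $w(Q)$ denotes the value of $w$ there. Let $Dw(Q)$ be the oscillation of $w$ over the backbone within distance $10\ell$ of the center. Let $\mathcal E_Q(w)$ be the sum of $f(x-y)|w_x-w_y|^2$ over bonds near $Q$. Then

$$Dw(Q)^2\le L^{o(1)}\mathcal E_Q(w).\tag{6}$$

We also need a version with a bounded constant. There are convex combinations $[w]_Q$ of backbone values near $Q$ such that, for adjacent blocks,

$$|[w]_Q-[w]_{Q'}|^2\le C\ell^{2-d}\mathcal E_Q(w).\tag{7}$$

To construct them, choose one particle in each occupied site. The exterior boundary of a cluster $\mathcal K$ consists of occupied sites and is face-connected, by a theorem of Kesten [17]. Fill in the clusters. Map all sites of each maximal filled cluster to one site of its exterior boundary, and map the remaining sites to themselves. Let $[w]_Q$ be the average of $w$ over the images of the sites of $Q$.

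Adjacent sites have images joined by one bond or by a path along one boundary. These paths percolate, so the images lie in $\mathcal B$. A bond $e$ is used at most $n_e=1+C\sum_{\mathcal K:\,e\subset\partial\mathcal K}|\mathcal K|$ times, and $\sum n_e^2\le C\ell^d$ near $Q$ by (iii). The difference in (7) is at most $C\ell^{1-d}\sum n_e|\nabla_ew|$, and Cauchy–Schwarz gives (7).

Let $\Lambda_t$ be the cube of half-side $t\in[3\ell,4\ell]$ centered at $Q$. Call it *clean* if no empty cell lies within $3\ell_0$ of its boundary. By (i), all but a fraction $o(1)$ of the values of $t$ are clean. Bonds crossing a clean boundary have both ends in $\mathcal B$. So if $Mw=0$ off the backbone, the maximum principle puts all values of $w$ in $\Lambda_t$ within $Dw(Q)$ of $w(Q)$.

Now resample the particles in $Q$, and mark the new quantities with a prime. All changes of backbone and hubs occur inside $\Lambda=\Lambda_t$. Let $v$ and $u'$ be functions on the two configurations, with values $v_*,u'_*$ at one particle of $\Lambda$ next to its clean boundary. Then

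$$\sum_{x\notin\Lambda}(v\,M'u'-u'Mv)_x=-v_*\sum_\Lambda M'u'+u'_*\sum_\Lambda Mv+O_\prec(Dv\,Du').\tag{8}$$

Indeed, the left side is the sum of $f(x-y)[v_x(u'_x-u'_y)-u'_x(v_x-v_y)]$ over $x\notin\Lambda$, $y\in\Lambda$. Replacing the prefactors $v_x,u'_x$ by $v_*,u'_*$ gives (8).

The second step concerns the static operator $A=M+\lambda\mathbf 1_{\rm hubs}$. Write $\mathcal A(w;Y)$ for its energy within a region $Y$, and $B_r$ for a cube of half-side $r$. By (6), $\mathcal A$ dominates the form $\lambda-\Delta$ of the block lattice, up to $L^{o(1)}$. If $j_s$ is the uniform probability on a cube of blocks of side $s$, this gives

$$\Big|\sum_Qj_s(Q)w(Q)\Big|^2\prec s^{2-d}\mathcal A(w),\qquad |w_x|^2\prec\mathcal A(w)\quad(x\in\mathcal B).\tag{9}$$

Let $Aw=h$, with $h$ supported in $\mathcal B$. Take a constant $c$ and a cutoff $\chi$ with $|\nabla\chi|\le C/r$, and test the equation with $\chi^2(w-c)$. Property (ii) and the maximum principle give

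$$\mathcal A(w;\chi=1)\le\frac{C\ell^d}{r^2}\sum_Q{}'\big(|[w]_Q-c|+Dw(Q)\big)^2+C\lambda|c|^2\sum_{\rm hubs}\chi^2+C\sum_x\chi^2|h||w-c|,\tag{10}$$

where the primed sum runs over the blocks near which $\chi$ varies.

Suppose $h=0$ in $B_{8r}$. Let $\chi$ drop from one to zero between $B_{2r}$ and $B_{4r}$, and let $c$ be the mean of $[w]_Q$ on this annulus. Note that $|c|^2\sum\chi^2\le C\sum'|[w]_Q|^2$. By (6), (7) and the lattice Poincaré inequality, the right side of (10) is at most $C[\mathcal A(w;B_{8r})-\mathcal A(w;B_r)]$ once $r$ exceeds a threshold $L^{o(1)}$. Thus $\mathcal A(w;B_r)\le\frac C{C+1}\mathcal A(w;B_{8r})$. Iteration gives a constant $\nu\in(0,1)$ such that

$$Dw(0)^2\prec r^{-\nu}\mathcal A(w;B_r)\quad\text{if }Aw=0\text{ in }B_r.\tag{11}$$

Next let $Au=e^{ik\cdot Q}$ at the hubs and $Au=0$ elsewhere, with $k$ in the Brillouin zone of the blocks. Put $\kappa^2=\lambda+k^2$. We claim that

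$$Du\prec1/\kappa.\tag{12}$$

Translation invariance gives $\mathbb Eu(Q)=me^{ik\cdot Q}$. The identity $\mathcal A(u)=\sum e^{-ik\cdot Q}u(Q)$ and the lattice lower bound give $m\prec\kappa^{-2}$. Suppose that $1+Du+\lambda|u(Q)|\prec\mathsf n$, which holds initially with $\mathsf n$ a power of $L$.

Put $X=\sum j_su$ and $v=A^{-1}j_s$, so that also $X=\sum v(Q)e^{ik\cdot Q}$. By (8),

$$X-X'=\sum_{{\rm hubs\ in}\ \Lambda}\big[(v-v_*)e^{ik\cdot Q}-j_s(u'-u'_*)+\lambda(v_*u'-u'_*v)\big]+O_\prec(Dv\,Du').$$

This is $\prec\mathsf n(Dv+\lambda|v_*|+\max_\Lambda j_s)$. Since $\mathcal A(v)\prec s^{2-d}$ by (9), Eq. (5) gives $X-\mathbb EX\prec s^{1-d/2}\mathsf n$. Taking $s=\ell$ shows that $\lambda u(Q)\prec1+\lambda\mathsf n$.

Now take $r=L^\epsilon$ and $s=r^{1-\nu/3}$, and let $\mathsf E$ be the largest energy of $u$ in a translate of $B_r$. In (10), let $c$ be $\mathbb Eu$ at the central hub. Split $u-c$ into $u-j_s*u$, the fluctuation of $j_s*u$, and its mean minus $c$. This gives

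$$\mathsf E\prec(s/r)^2\,\mathsf E+(r/s)^{d-2}\mathsf n^2+r^{d+2}\kappa^{-2},$$

and the first term can be absorbed. The solution generated by the sources inside $B_r$ has energy $\prec r^{2d}$ by (9). Subtracting it and applying (11), we get $Du\prec r^{-\nu/3}\mathsf n+r^{d+1}/\kappa$. A fixed number of iterations gives $\mathsf n=r^{d+1}/\kappa$. As $\epsilon$ is arbitrary, (12) follows.

We deduce that, for every $w$,

$$Dw\prec K*|Aw|,\qquad K(Q)=(1+|Q|)^{1-d}(1+|Q|/L)^{-10},\tag{13}$$

where $|Aw|(Q)$ is the norm over the particles of $Q$. It suffices to prove $\psi\prec K$ for the dipole field $\psi=A^{-1}(\delta_x-\delta_{x'})$, with $x,x'\in\mathcal B$ near the origin.

By reciprocity and (12), the Fourier transform of $\psi(Q)$ is $\prec1/\kappa$. Plancherel's theorem gives $\|j_s*\psi\|^2\prec s^{2-d}$. With $s=rL^{-\epsilon}$ we obtain

$$\sum_{Q\notin B_r}|\psi(Q)|^2\prec s^{2-d}+s^2\mathcal A(\psi;B_{r/2}^c).$$

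Equation (10) with $c=0$ then gives $\mathcal A(\psi;B_{3r}^c)\prec L^\epsilon r^{-d}+L^{-2\epsilon}\mathcal A(\psi;B_{r/2}^c)$. Iterating from $\mathcal A(\psi)\prec1$, we find $\mathcal A(\psi;B_r^c)\prec r^{-d}$ and $\sum_{Q\notin B_r}|\psi(Q)|^2\prec r^{2-d}$.

Let $\psi'$ be a second dipole field, with poles $y,y'$ at distance $r$. Let $\chi$ equal one around $y$ and zero around $x$. Green's identity and Cauchy–Schwarz give

$$\psi_y-\psi_{y'}=\sum_{\{i,j\}}f(i-j)(\chi_i-\chi_j)(\psi_j\psi'_i-\psi_i\psi'_j)\prec r^{-1}\,r^{1-d/2}\,r^{-d/2}=r^{-d}.$$

Together with the mean-square bound, this gives $\psi\prec r^{1-d}$ at the hubs, and hence everywhere by the maximum principle. Finally, $\sum|\psi(Q)|^2$ over any region is at most $L^2$ times its energy. So (10) reduces the exterior energy by a factor $\prec L^{-2\epsilon}$ at each radial step $L^{1+\epsilon}$, and $\psi$ is negligible beyond distance $L^{1+2\epsilon}$. This proves (13).

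The third step describes the resonances. We let $z$, with $\eta=\operatorname{Im}z$, range over

$$\mathcal D=\{-\lambda\le\operatorname{Re}z\le2\lambda,\ \eta=\lambda\}\cup\{\lambda/2\le\operatorname{Re}z\le2\lambda,\ \lambda^{1+\beta}\le\eta\le\lambda\}.$$

Let $M_t$ be the restriction of $M$ to $\Lambda_t$, and $R_t=(M_t-z)^{-1}$. Let $n\le C\ell^d$ be the number of particles in $\Lambda_{2t}$.

If every particle of $\Lambda_t$ is linked to the exterior through bonds of strength at least $s'$, then $M_t\ge s'/n^2$. An eigenvalue below $s\ge\lambda$ therefore forces a set $\mathcal C\subset\Lambda_t$ at distance more than $r_s$ from all other particles, where $f(r_s)=C\ell^{2d}s$. Let $x,x'$ realize its diameter. The two outward-facing half-balls of radius $r_s$ at $x$ and $x'$ are disjoint and empty. Mecke's formula [18] gives

$$\mathbb P(\min\operatorname{spec}M_t\le s)\prec e^{-\rho V_dr_s^d}\prec s^\beta.\tag{14}$$

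This holds in case (III) as well.

To resolve the spectrum more finely, we prove a Wegner estimate [19] by dilation. Up to a negligible error, we may undo the cutoff of $f$ and ignore particles outside $\Lambda_{2t}$. Write the positions as $ty_i$, and divide the range of $t$ into intervals $J$ of length $\ell^{-d}$. Within $J$, the law of $\{y_i\}$ changes by a bounded factor, and bonds and void volumes change by factors $1+O(1/\ell)$.

At fixed $\{y_i\}$, an eigenvalue $E\le C\lambda$ with normalized eigenvector $\phi$ obeys

$$-t\,\frac{dE}{dt}=\alpha\sum_ef_e\log(1/f_e)\,|\nabla_e\phi|^2\ge E/2.$$

To verify the inequality, sum the eigenvalue equation over a level set of $\phi$. This shows that each current $f_e|\nabla_e\phi|$ is at most $E\sqrt n$. The bonds with $\log(1/f_e)<1$ thus carry energy at most $Cn^3E^2\le E/2$.

Consequently, for an interval $I\subset[\lambda/4,3\lambda]$, the spectrum meets $I$ for a fraction $\prec|I|/\lambda$ of the $t\in J$. For any events $\mathcal T_t$ determined by the particles in $\Lambda_{2t}$, it follows that

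$$\big\langle\mathbb P(\mathcal T_t,\ \operatorname{spec}M_t\cap I\ne\emptyset)\big\rangle_t\prec\frac{|I|}\lambda\max_J\mathbb P(\mathcal T_t\text{ for some }t\in J),\tag{15}$$

where $\langle\cdot\rangle_t$ is the uniform average over $t$.

Let $a(Q)$ be the smallest number that bounds $\lambda\|R_t\|$ for nine tenths of the values of $t$. These variables have finite range of dependence. Equations (14) and (15) give $\mathbb P(a>s)\prec\lambda^\beta\min(s^{-\beta},s^{-1})$ for $s\ge\lambda$. Hence

$$a\le\lambda/\eta,\qquad\mathbb Ea\prec\lambda^\beta,\qquad\mathbb Ea^2\prec\lambda^{1+\beta}/\eta.\tag{16}$$

For (I) and (II) we need sharp asymptotics, so until Eq. (18) we assume $\alpha=d$ and $\eta\asymp\lambda^{1+\beta}$. Fix a small $\theta\in(0,1-\beta)$, put $r_1^d=\theta\log(1/\lambda)$, and join particles closer than $r_1$. For a component $\mathcal C$ define

$$\omega_{\mathcal C}^2=\sum_{y\notin\mathcal C}f_{\mathcal C}(y),\qquad f_{\mathcal C}(y)=|\mathcal C|^{-1}\sum_{x\in\mathcal C}f(y-x).$$

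Call $\mathcal C$ a *rattler* if its diameter is at most $r_1/2$, $|\mathcal C|\le C\ell^d$, and $\omega_{\mathcal C}^2\le4\lambda$. Let $\phi_{\mathcal C}$ be its normalized indicator, and put $R_t^\circ=\sum\phi_{\mathcal C}\phi_{\mathcal C}^T/(\omega_{\mathcal C}^2-z)$, summed over the rattlers in $\Lambda_t$. We claim that, for some $c>0$,

$$\lambda^2\big\langle\mathbb E\|R_t-R_t^\circ\|^2\big\rangle_t\le L^{-c}.\tag{17}$$

If $M_t>8\lambda$, there is no rattler, and (14) bounds the contribution by $O_\prec(\lambda^\beta)$. Otherwise there is a set $\mathcal C$ as above, with separation $r_*=r_{8\lambda}$. We distinguish three cases.

a) The diameter of $\mathcal C$ exceeds $r_1/2$. Take a particle of $\mathcal C$ that is extreme in a direction perpendicular to $x'-x$. Its outward half-ball is empty. The part of it lying between the flat faces of the first two half-balls has volume at least $c\,r_1r_*^{d-1}\ge c'\log L$.

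b) The diameter is at most $r_1/2$, but $\Lambda_t$ contains another component. The shell $r_1/2<|y-x|<r_*$ is empty. So is the outward half-ball of radius $r_1$ at the particle of the other component farthest from $x$. These regions are disjoint, with total volume at least $V_d(r_*^d+r_1^d/4)$.

Cases a) and b) thus have probability $\prec\lambda^{\beta+c}$. Equation (15) also applies to the numbers $\omega_{\mathcal C}^2$. They decrease under dilation at least at the same rate, and there are at most $n^2$ candidates, since a rattler consists of a particle and its nearest neighbors. Both cases therefore contribute $\prec\lambda^c$ to (17).

c) In the remaining case, $\|M_t\phi_{\mathcal C}\|\prec\lambda$, while $M_t\ge\lambda^\theta/n^2$ on the orthogonal complement of $\phi_{\mathcal C}$. Since $\lambda^{2-\theta}\le L^{-c}\eta$, Schur's formula gives

$$\Big\|R_t-\frac{\phi_{\mathcal C}\phi_{\mathcal C}^T}{\omega_{\mathcal C}^2-z}\Big\|\prec L^{-c}\|R_t\|+\lambda^{-\theta}.$$

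The subtracted term is $R_t^\circ$, unless $\omega_{\mathcal C}^2>4\lambda$, when it is $O(1/\lambda)$. Equations (14) and (15) now complete the proof of (17).

Put $T_x=(\omega_{\mathcal C}^2-z)^{-1}$ if $x$ belongs to a rattler $\mathcal C$, and $T_x=0$ otherwise. We show that

$$\eta\,\overline{|T_x|^2}\sim\pi h_\beta(\operatorname{Re}z)^{\beta-1},\tag{18}$$

and that only single particles contribute. Fix $\mathcal C\ni0$, with the other particles Poisson distributed. Mecke's formula gives

$$\mathbb E\big[\omega_{\mathcal C}^2\mathbf 1_I(\omega_{\mathcal C}^2)\big]=\rho\,\mathbb E\int f_{\mathcal C}(y)\,\mathbf 1_I\big(\omega_{\mathcal C}^2+f_{\mathcal C}(y)\big)\,dy.$$

For a single particle, the values $f(y)$ have intensity $\beta\,dt/t$ on $(0,1)$. The density $h$ of $\omega_{\mathcal C}^2$ thus solves $t\,h(t)=\beta\int_0^th$ for $t<1$. Its Laplace transform is $\exp[-\beta\int_0^1(1-e^{-st})dt/t]\sim e^{-\gamma_E\beta}s^{-\beta}$. Hence $h(t)=h_\beta t^{\beta-1}$ for $t<1$, which is the generalized Dickman law. This gives the right side of (18).

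For $|\mathcal C|=n\ge2$, the condition $f_{\mathcal C}(y)\le4\lambda$ keeps $y$ at distance $r=[\log(1/4n\lambda)]^{1/d}$ from $\mathcal C$. There $-\partial_{|y|}f_{\mathcal C}\ge c|y|^{d-1}f_{\mathcal C}$. The same identity then bounds the density of $\omega_{\mathcal C}^2$ on $[\lambda/4,4\lambda]$ by $C\lambda^{-1}\mathbb P(\omega_{\mathcal C}^2\le4\lambda)$.

If $y$ is the point of $\mathcal C$ farthest from $0$, the two empty balls around $0$ and $y$ bound this probability by $(4n\lambda)^\beta e^{-c|y|r^{d-1}}$. Integrating over the other $n-2$ points and summing over $n$, we find a contribution to (18) of at most

$$C\lambda^{\beta-1}\int_{|y|\le r_1/2}e^{C|y|^d-c|y|(\log L)^{(d-1)/d}}dy\le C\lambda^{\beta-1}(\log L)^{1-d},$$

provided $\theta$ is small. This proves (18).

The fourth step treats the driven wave $u=Re_k$, for $z\in\mathcal D$ and $|k|\le L^{\epsilon-1}$ with $\epsilon$ small. For the moment we assume

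$$\operatorname{Im}R_{xx}\prec L^\tau\quad(x\in\mathcal B),\qquad\tau=(1-\beta)/2.\tag{19}$$

Put $\delta^2=L^{2\tau}\lambda^2/\eta=\lambda^\tau\cdot\lambda^{1+\beta}/\eta$. Let $U$ be a deterministic bound with $\max_{\mathcal B}|u|+1/\lambda\prec U$. Let $v=R\delta_{x_0}$, where $x_0$ is the hub of the central block.

In a clean cube $\Lambda=\Lambda_t$ with $\lambda\|R_t\|\le a$, we have

$$u=\tilde u+R_t(z\tilde u+e_k),\qquad v=\tilde v+zR_t\tilde v.\tag{20}$$

Here $\tilde u,\tilde v$ agree with $u,v$ outside $\Lambda$, and solve $M\tilde u=0$, $M\tilde v=\delta_{x_0}$ inside. Put $\iota=\mathbf 1_{x_0\in\Lambda}$ and $\varphi=zR_t1$. The maximum principle gives $|\tilde u-u_*|\le Du$. It also gives $\tilde v-v_*\prec Dv+\iota$, because $x_0$ has resistance $\prec1$ to the exterior. Using the symmetry of $R_t$ for the second bound below, we obtain

$$u\prec U(1+a),\qquad\sum_\Lambda u\prec U(1+\|\varphi\|),\qquad|v_*|\,\|\varphi\|\prec\|v\|_\Lambda+(Dv+\iota)(1+a).\tag{21}$$

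Let $X=u_{x_0}=\sum_xv_xe_k(x)$, and resample $Q$. Choose $t$ suitable for both configurations. Equation (8) gives

$$X-X'=\sum_\Lambda(v\,e_k+zu'_*v)-v_*\sum_\Lambda(zu'+e_k)+\iota(u'_*-X')+O_\prec(Dv\,Du').$$

The dangerous term is $zv_*\sum u'$, because resampling may create a resonance. However, (5) lets us exchange the two configurations, so we may assume $\|\varphi'\|\le\|\varphi\|$. Then (21) bounds this term through the unprimed field $v$.

Let $a'(Q)$ be the largest value of $a$ near $Q$ after resampling $Q$. It also satisfies (16). Put $b=\lambda K*(1+a)+\lambda a'$. By (13) and (21), both $Du(Q)$ and $Du'(Q)$ are $\prec Ub(Q)$, and $Dv\prec K+\lambda K*|v|$. We may therefore take

$$Y_Q\prec U^2\Big[(K+\lambda K*|v|)^2\,b^2+\lambda^2\|v\|^2_{{\rm near}\ Q}\Big].$$

Equations (4) and (16) give $b\prec\sqrt\lambda+\lambda^2/\eta\prec\delta$. They also give $\|a\|_{d/2}+\|a'\|_{d/2}\prec L^2$ on each cube of side $L$; this uses $d/2\le2$.

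Decompose $K$ into pieces supported on such cubes. Their $\ell^{d/(d-1)}$ norms have sum $\prec1$. By Young's inequality, $\|b\|_d\prec1$ on each cube, and the squared $\ell^{2d/(d-2)}$ norms of $K*|v|$ on the cubes have sum $\prec\|v\|^2$. Hölder's inequality, $\|K\|_2\prec1$, and $\|v\|^2=\operatorname{Im}R_{x_0x_0}/\eta$ now give

$$\sum Y_Q\prec U^2\big(\max b^2+\lambda^2\|v\|^2\big)\prec U^2\delta^2.$$

With $m=\mathbb EX$, Eq. (5) and translation invariance give $u_x-me^{ik\cdot x}\prec U\delta$ on $\mathcal B$. Since $\delta\le L^{-\tau}$, iteration shows that we may take $U=|m|+1/\lambda$. Inserting this in (20), we find for every particle

$$u_x=e^{ik\cdot x}\big[m+(zm+1)(R_t1)_x\big]+O_\prec\big(U\delta(1+a)\big).\tag{22}$$

Averaging gives $m+G\prec U(\delta+\lambda^\beta)$, so $U\asymp|G|+1/\lambda$.

Put $F=1/G$ and $\mathcal V=\overline{|u_x+Ge^{ik\cdot x}|^2}$. The Ward identity $-\operatorname{Im}G=\eta\,\overline{|u_x|^2}$ becomes

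$$\operatorname{Im}F=\eta+\eta\,\mathcal V/|G|^2.\tag{23}$$

Thus $F-z$ has nonnegative imaginary part in the upper half-plane. The Schwarz–Pick inequality, (22) and (16) give

$$|\partial_zF-1|\le\mathcal V/|G|^2\prec(1+|F|/\lambda)^2\,\lambda^{1+\beta}/\eta.$$

At $z_0=(-1+i)\lambda$ we have $|F|\le C(\lambda+k^2)$, by Jensen's inequality and $\int t\,\mu_k(dt)\le Ck^2$. Integrate from $z_0$, first horizontally and then downward. If (19) holds along the path, a continuity argument yields

$$F(k,z)=z-\Omega_k+O_\prec(L^{4\epsilon}\lambda^{1+\beta}),\qquad\Omega_k=z_0-F(k,z_0).\tag{24}$$

The function $\Omega_k$ is controlled by the invariance principle. Since $\operatorname{Re}z_0<0$, $G(k,z_0)$ is a Laplace transform of $\mathbb Ee^{ik\cdot X_s}$. Also $1-\mathbb E\cos(k\cdot X_s)\le Csk^2$, so $\mathbb E|X_s|^2\le Cs$. We may therefore differentiate under the limit, and in infinite volume

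$$\Omega_{q/L}/\lambda\to c_s^2q^2\quad\text{in }C^1\text{ on bounded sets of }q.$$

For $|k|\le C_0/L$, Eqs. (23) and (24) give $|F|\ge cL^{-5\epsilon}(\eta+|\operatorname{Re}(z-\Omega_k)|)$. When $\operatorname{Re}z\asymp\lambda$, the radial derivative of $\operatorname{Re}\Omega_k$ on the resonant shell is of order $1/L$.

For $|k|>C_0/L$, put $\lambda'=k^2/C_0^2$. Then $\lambda|G(k,z_0)|\le\int\lambda'(\lambda'+t)^{-1}\mu_k(dt)$, which tends to $(1+c_s^2C_0^2)^{-1}$. For large $C_0$, (24) thus gives $|F|\ge\lambda$. Summing over shells, we obtain

$$N^{-d}\sum_{|k|\le L^{\epsilon-1}}\big(|G(k,z)|+1/\lambda\big)\prec L^{C\epsilon}.\tag{25}$$

We can now remove the assumption (19). Let $v=R\delta_{x_0}$ for any $x_0\in\mathcal B$, and put $W=1+\max_{\mathcal B}|v|$. By (20) and (13), $Dv\prec K(\cdot-x_0)+Wb$.

Let $j$ be a smooth bump of unit integral and width $r=L^{1-\epsilon}$, centered at a block $Q_0$, with Fourier support in $|k|\le1/r$. Superposing plane waves and using reciprocity and (25), we get $\sum_xj(x)v_x\prec L^{C\epsilon}$. Bernstein's inequality gives $\sum_xj(x)=\rho+o(1)$.

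Let $K_r$ be $K$ with $L$ replaced by $r$. Summation along straight lines, together with (20), gives

$$\sum_x|j(x)|\,|v_x-v(Q_0)|\prec1+(K_r*Dv)(Q_0)+W\sum_Qa(Q)\max_Q|j|.$$

Since $\|K_r*K\|_\infty\prec1$ and $\|K_r*K\|_1\prec rL$, Eq. (4) bounds this by

$$1+W\big(L^{-\epsilon}+\lambda^2/\eta+\lambda^\beta+r^{-d}\lambda/\eta\big)\le1+L^{-c}W.$$

Hence $W\prec L^{C\epsilon}$ for every small $\epsilon$, that is,

$$R_{xy}\prec1\qquad(x,y\in\mathcal B).\tag{26}$$

At $\eta=\lambda$, (19) follows from $|R_{xx}|\le C(A^{-1})_{xx}$ and (9). Suppose it holds for $\eta\ge\eta_0$. Then so does (26). Because $\eta\operatorname{Im}R_{xx}$ increases with $\eta$, (19) extends to $\eta\ge\eta_0L^{-\tau}$. After finitely many steps, (19)–(26) hold throughout $\mathcal D$.

In the last step we set $k=p$ and $\lambda=c_s^2p^2$, adjusting the grids so that $p$ is an allowed momentum. The error in (24) is now $\prec\lambda^{1+\beta}$, and $\Omega_p\sim\lambda$. By (23) at $z_0$, also $\operatorname{Im}\Omega_p\prec\lambda^{1+\beta}$.

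For (III), take $\lambda_p=\operatorname{Re}\Omega_p$ and $\eta=L^\epsilon\lambda^{1+\beta}$. Then $F(p,\lambda_p+i\eta)\sim i\eta$, so

$$\int\frac{\eta^2\,\mu_p(dt)}{(t-\lambda_p)^2+\eta^2}\to1.$$

Since $\beta<1$ and $\epsilon>0$ are arbitrary, this proves (III).

For (I), Eq. (24) and the intermediate value theorem give $\lambda_p\sim\lambda$ with $\operatorname{Re}F(p,\lambda_p+i\lambda^{1+\beta})=0$. Put $z=\lambda_p+\lambda^{1+\beta}\zeta$, with fixed $\zeta$ and $\operatorname{Im}\zeta\ge1$. Then $F\prec\lambda^{1+\beta}$, so $\lambda|G|\to\infty$ and $|zm+1|\sim\lambda|G|$.

In (22) choose $t$ so that $\|R_t-R_t^\circ\|^2$ is also at most ten times its average over $t$. By (17) we may replace $(R_t1)_x$ by $T_x$. Equations (18) and (23) then give

$$\operatorname{Im}F=\eta+\eta\lambda^2\,\overline{|T_x|^2}\,(1+o(1))=\eta+\pi h_\beta\lambda^{1+\beta}(1+o(1)).\tag{27}$$

The functions $\lambda^{-1-\beta}F$ of $\zeta$ map the upper half-plane to itself and are bounded at $\zeta=i$, so they form a normal family. Every limit has imaginary part $\operatorname{Im}\zeta+\pi h_\beta$ on an open set, and real part zero at $i$. It therefore equals $\zeta+i\pi h_\beta$. Its reciprocal is the Stieltjes transform of the stated Lorentzian, which proves (I).

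For (II), Schur's formula gives $R_{xx}-(R_t)_{xx}=\sum_{y,y'\notin\Lambda_t}q_yR_{yy'}q_{y'}$, where $q_y=\sum_{x'\in\Lambda_t}(R_t)_{xx'}f(x'-y)$. Only backbone particles $y,y'$ occur, and $q_y\prec1+a$ as in (20). By (26) and (16), the average of this difference is $\prec1$, which is much smaller than $\lambda^{\beta-1}$.

Moreover, $\operatorname{Im}(R_t)_{xx}=\eta\|R_t\delta_x\|^2$ and $\|R_t^\circ\delta_x\|^2=|T_x|^2/|\mathcal C|$. Single particles dominate (18), so (17) yields

$$\lambda^{1-\beta}\operatorname{Im}\overline{R_{xx}}\to\pi h_\beta\qquad(z=\lambda+\lambda^{1+\beta}\zeta,\ \operatorname{Im}\zeta\ge1).$$

These are positive harmonic functions of $\zeta$, so they converge on the whole upper half-plane. The rescaled DOS therefore converges vaguely to $h_\beta$ times Lebesgue measure, which proves (II).

Let us compare these results with the earlier predictions. For $f=e^{-r^2/2\sigma^2}$ in the plane, $\beta=2\pi\rho\sigma^2$. As $\beta$ increases from zero to one, the linewidth exponent in (3) runs from 1 to the Rayleigh value 3. The $p^2$ law of [4] holds at the single density $\beta=1/2$, where $\Gamma\sim\sqrt\pi\,e^{-\gamma_E/2}c_s^2p^2$. In three dimensions, springs $e^{-r^3}$ realize the same range of exponents. This does not conflict with the diagrammatic cancellations of [5,6], because a term $\omega^{2\rho V_d}$ has no expansion in $1/\rho$. It does show that those cancellations do not determine the linewidth.

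In conclusion, we have derived the asymptotic Brillouin line and the low-frequency DOS of a Euclidean random matrix model, with no closure approximation. For $\alpha=d$ and $\beta<1$, both Rayleigh's and Debye's laws fail, and the width is fixed by the DOS through $\Gamma\sim\frac\pi2\omega^2g(\omega)$. For the three-dimensional Gaussian model studied in [4], the $p^2$ law fails as $p\to0$ at every density.

Statement (III) is only an upper bound. It reaches the Rayleigh exponent in $d=2$, but not the expected exponent 4 in $d=3$, and we have proved no matching lower bound. Correlated centers and vector displacements are also not covered.

---

[1] F. Sette et al., Science **280**, 1550 (1998); G. Baldi et al., Phys. Rev. Lett. **104**, 195501 (2010).

[2] G. Szamel and E. Flenner, J. Chem. Phys. **163**, 050903 (2025).

[3] M. Mézard, G. Parisi and A. Zee, Nucl. Phys. B **559**, 689 (1999).

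[4] T. S. Grigera, V. Martín-Mayor, G. Parisi and P. Verrocchio, Phys. Rev. Lett. **87**, 085502 (2001).

[5] C. Ganter and W. Schirmacher, Phys. Rev. B **82**, 094205 (2010).

[6] T. S. Grigera, V. Martín-Mayor, G. Parisi, P. Urbani and P. Verrocchio, J. Stat. Mech. (2011) P02015.

[7] W. Schirmacher et al., J. Phys. A **52**, 464002 (2019); F. Vogel and M. Fuchs, Phys. Rev. Lett. **130**, 236101 (2023).

[8] P. Baumgärtel, F. Vogel and M. Fuchs, arXiv:2309.08028.

[9] U. Buchenau et al., Phys. Rev. B **46**, 2798 (1992); W. Schirmacher, G. Ruocco and T. Scopigno, Phys. Rev. Lett. **98**, 025501 (2007).

[10] A. Amir, Y. Oreg and Y. Imry, Phys. Rev. Lett. **105**, 070601 (2010).

[11] P. Caputo and A. Faggionato, Ann. Appl. Probab. **17**, 1707 (2007).

[12] M. D. Penrose, Adv. Appl. Probab. **23**, 536 (1991).

[13] A. Gloria and F. Otto, Ann. Probab. **39**, 779 (2011); A. Gloria, S. Neukamm and F. Otto, Milan J. Math. **88**, 99 (2020). For Poisson graphs with unit weights, see S. Armstrong and R. Venkatraman, arXiv:2309.12900.

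[14] L. Erdős, B. Schlein and H.-T. Yau, Commun. Math. Phys. **287**, 641 (2009); A. Black, R. Drogin and F. Hernández, arXiv:2506.06468.

[15] P. Caputo, A. Faggionato and T. Prescott, Ann. Inst. H. Poincaré Probab. Stat. **49**, 654 (2013); arXiv:0912.4591.

[16] D. L. Burkholder, Ann. Probab. **1**, 19 (1973).

[17] See Á. Timár, Proc. Amer. Math. Soc. **141**, 475 (2013); arXiv:0711.1713.

[18] G. Last and M. Penrose, *Lectures on the Poisson Process*, Cambridge University Press (2017), Ch. 4.

[19] F. Wegner, Z. Phys. B **44**, 9 (1981).
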